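\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbf H}
\newcommand{\PP}{\mathcal P}
\newcommand{\BB}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title[Costs of quadratic irrationals]{Additive costs of quadratic irrationals:\\
exact conditions and explicit remainders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cesaratto and Vall\'ee proved that an additive cost of at most logarithmic growth is
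asymptotically Gaussian on the reduced quadratic irrationals of size at most $N$. They
estimated its mean and variance with a remainder $O(N^{-\beta})$, for an unspecified
$\beta>0$. We show that every $\beta<1/2$ is admissible, and every $\beta<1$ when the
cut-off in size is smooth. We also remove the growth hypothesis. For an arbitrary
non-negative cost, we give necessary and sufficient conditions for the Gaussian law, for
the speed $(\log N)^{-1/2}$, and for a power saving in the mean and variance. These
results rest on a weighted count of periodic trajectories with remainder
$O(N^{3/2+\eps})$, uniform in the weights. Its proof replaces Dolgopyat's bounds by
estimates of large sieve type for transfer operators.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General framework}
A number of $]0,1[$ with a purely periodic continued fraction expansion is a reduced
quadratic irrational (rqi). Give each digit a cost, and add the costs along the period.
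Cesaratto and Vall\'ee \cite{CV} showed that this sum is asymptotically Gaussian when
the rqi numbers are ordered by size. Their theorem assumes that the digit $m$ costs
$O(\log 2m)$, and its remainders involve a small exponent that depends on the cost.

We determine the costs for which each of their conclusions holds, and we make the
exponent explicit. The analysis has three steps.

\emph{Step 1.} Give each digit its own complex weight, and write the generating
function of the periods with a given first digit as a trace.

\emph{Step 2.} Bound this trace in mean on the lines $\Re s=3/2+\eps$, uniformly in the
weights and in the first digit.

\emph{Step 3.} Extract coefficients, and only then specialize the weights to a cost.

\subsection{Sizes and costs}
Let $\PP$ be the set of rqi numbers. For $x\in\PP$, the \emph{size} $\epsilon(x)$ is the
largest eigenvalue of the product of the matrices
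$\left(\begin{smallmatrix}0&1\\1&m_i\end{smallmatrix}\right)$ along the minimal even
period of $x$. The closed geodesic attached to $x$ has length $2\log\epsilon(x)$. For
real $N\ge3$, the set $\PP_N=\{x\in\PP\mid\epsilon(x)\le N\}$ carries the uniform
probability $\mathbb P_N$, with expectation $\E_N$ and variance $\mathbb V_N$.

A \emph{digit-cost} is any non-zero map $c:\{1,2,\dots\}\to\mathbb R_{\ge0}$. If the
smallest period of $x$ is $(m_1,\dots,m_p)$, its cost is $C(x)=c(m_1)+\dots+c(m_p)$.
Likewise, a sequence $z=(z_m)$ of complex \emph{weights} gives
$z(x)=z_{m_1}\cdots z_{m_p}$. For a function $f$ of the digit, put
\[
\E[f]=\sum_{m\ge1}\pi_mf(m),\qquad
\pi_m=\log_2\Big(1+\frac1{m(m+2)}\Big)\asymp\frac1{m^2},\qquad
\|f\|_p=\E[|f|^p]^{1/p}.
\]
The Gauss density is $\psi(x)=1/((1+x)\log2)$, and $\mathcal E=\pi^2/(6\log 2)$ is the
entropy.

\subsection{Statement of the main results}
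The result to be improved is the following. Here $\Phi$ is the standard normal
distribution function.

\begin{known}[{\cite[Theorem 1.1]{CV}}]\label{A}
Assume that $c$ is of moderate growth, that is, $c(m)=O(\log 2m)$. There are constants
$\mu,\nu,\beta>0$ and $\mu_1,\nu_1$ such that
\begin{equation}\label{mv}
\E_N[C]=\mu\log N+\mu_1+O(N^{-\beta}),\qquad
\mathbb V_N[C]=\nu\log N+\nu_1+O(N^{-\beta}),
\end{equation}
and such that
\[
d_N:=\sup_t\Big|\mathbb P_N\Big[\frac{C-\mu\log N}{\sqrt{\nu\log N}}\le t\Big]-\Phi(t)\Big|
\]
is $O((\log N)^{-1/2})$.
\end{known}

Our first theorem shows that the exponent in \eqref{mv} is governed by the tail condition
\begin{equation}\tag{$T_\beta$}
\sum_{m>M}\frac{c(m)^2}{m^2}=O(M^{-\beta}).
\end{equation}
A cost of moderate growth satisfies it for every $\beta<1$.

\begin{theorem}\label{T1}
Let $c$ be any digit-cost.
\begin{itemize}
\item[$(i)$] If $(T_\beta)$ holds with $0<\beta<1/2$, then \eqref{mv} holds with the
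same $\beta$.
\item[$(ii)$] Conversely, if \eqref{mv} holds for some constants and some
$0<\beta\le1$, then $(T_{\beta'})$ holds for every $\beta'<\beta$.
\item[$(iii)$] Let $W\ge0$ be a non-zero $\mathcal C^\infty$ function with compact
support in $[0,\infty[$, and give each $x\in\PP$ a probability proportional to
$W(\epsilon(x)/N)$. If $(T_\beta)$ holds with $0<\beta\le1$, then the mean and variance
satisfy \eqref{mv} with every exponent $\beta'<\beta$. Among the four constants, only
$\mu_1$ and $\nu_1$ depend on $W$.
\end{itemize}
\end{theorem}

The second theorem describes the distribution. In $(i)$, the distance $d_N$ is formed
with the constants of Section \ref{Sconst}.

\begin{theorem}\label{T2}
Let $c$ be any digit-cost.
\begin{itemize}
\item[$(i)$] If $\E[c^2]<\infty$, then $\nu>0$ and
\[
d_N+\frac1{\sqrt{\log N}}\ \asymp\ \E\Big[c^2\min\Big(1,\frac{c}{\sqrt{\log N}}\Big)\Big].
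\]
\item[$(ii)$] Let $\E[c^2]=\infty$, and let $\Sigma_N$ be the total cost of
$\lfloor(2/\mathcal E)\log N\rfloor$ independent digits of law $(\pi_m)$. For any $a_N$
and $b_N>0$, the variable $(C-a_N)/b_N$ converges in law if and only if
$(\Sigma_N-a_N)/b_N$ does, and the limits agree.
\item[$(iii)$] Some normalization $(C-a_N)/b_N$ tends to the standard Gaussian law if
and only if $y\mapsto\E[c^2\one_{c\le y}]$ is slowly varying. The bound
$d_N=O((\log N)^{-1/2})$ holds for some $\mu$ and $\nu>0$ if and only if
$\sum c(m)^3/m^2<\infty$.
\end{itemize}
\end{theorem}

Take for instance $c(m)=m^\kappa$. The limit law is Gaussian exactly for
$\kappa\le1/2$, and the speed of Theorem \ref{A} holds exactly for $\kappa<1/3$. In
\eqref{mv}, every $\beta<1/2$ is admissible when $\kappa\le1/4$. When
$1/4<\kappa<1/2$, the largest admissible exponent is $1-2\kappa$.

The main tool is a weighted count. Write $\one=(1,1,\dots)$ and
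\[
\mathcal Z_\delta=\{z\mid \ |z_m|\le(2m)^\delta\text{ for all }m,\quad\|z-\one\|_2\le\delta\}.
\]

\begin{theorem}\label{T3}
For every $\eps>0$ there is $\delta>0$ such that, for all $z\in\mathcal Z_\delta$ and
$N\ge3$,
\[
\sum_{x\in\PP_N}z(x)=r(z)N^{s(z)}+O(N^{3/2+\eps}).
\]
The implied constant depends only on $\eps$.
\end{theorem}

For a cost of moderate growth, the choice $z=e^{wc}$ gives the quasi-powers expansion of
\cite[Proposition 4.1]{CV} with any exponent $\beta<1/2$, for $w$ near $0$.

\subsection{Main constants of the analysis}\label{Sconst}
The weighted transfer operator is
\[
\HH_{s,z}f(\xi)=\sum_{m\ge1}\frac{z_m}{(m+\xi)^s}\,f\Big(\frac1{m+\xi}\Big).
\]
Near $(2,\one)$ it has a dominant eigenvalue $\lambda(s,z)$. The functions in Theorem
\ref{T3} are defined by
\[
\lambda(s(z),z)=1,\qquad s(\one)=2,\qquad
r(z)=\frac{-1}{2s(z)\,\partial_s\lambda(s(z),z)}.
\]
In particular $r(\one)=3\log2/\pi^2$. Put $U(z)=s(z)-2$ and $V(z)=\log(r(z)/r(\one))$,
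and denote their differentials at $\one$ by $U',U'',V',V''$ (see Section \ref{Snear}).
Then $U'[f]=(2/\mathcal E)\E[f]$, and
\[
\mu=U'[c],\quad \nu=U'[c^2]+U''[c,c],\quad \mu_1=V'[c],\quad\nu_1=V'[c^2]+V''[c,c].
\]

\subsection{Description of the methods}
At height $|\Im s|\asymp K$, the operator acts on functions that are holomorphic in a
neighborhood of $[0,1]$ of width $1/K$. Its branches are then almost orthogonal, because
Farey fractions are well spaced. This bounds the quasi-inverse for $\Re s>3/2$, without
any regularity of the weights. To bound the trace, we cut from the period one block on
each side of its first digit, and estimate the Hilbert--Schmidt norms of the two blocks
in mean square over $\Im s$.

Large costs are handled by rotating the period, so that the more expensive of two
marked digits comes first. This is why we need uniformity in the first digit.

\subsection{Comparison with already known results}
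\ \par
\textbf{\emph{Plain periodic trajectories.}} Boca \cite{Bo} estimated $|\PP_N|$ with
remainder $O(N^{7/4+\eps})$, and Ustinov \cite{Us} with remainder $O(N^{3/2}\log^4N)$.
Cesaratto and Vall\'ee \cite[Section 1.7]{CV} observe that these methods have no evident
extension to weighted trajectories. Theorem \ref{T3} reaches Ustinov's exponent for all
weights near $\one$. It corresponds to the classical remainder $X^{3/4}$ in the prime
geodesic theorem, with $X=N^2$. Smaller remainders are known in that theorem for the
modular group \cite{SY,AR}. They use the Kuznetsov formula and carry no weights on the
digits.

\textbf{\emph{Weighted trajectories.}} The Gaussian law on rational trajectories is due
to Baladi and Vall\'ee \cite{BV}. Bettin and Drappeau \cite{BD} extended it to a large
class of costs and obtained stable laws. Kim and Lee \cite{KL} recently treated a fixed
denominator. The power savings in \cite{BV,BD,CV} come from Dolgopyat's method
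\cite{Do}. We know of no earlier numerical value for $\beta$ in \eqref{mv}.

\textbf{\emph{Necessary and sufficient conditions.}} For independent variables, the
analogues of Theorem \ref{T2} are classical \cite{Fe,IL,Ha}. Gou\"ezel \cite{Go}
obtained such conditions for Birkhoff sums of Gibbs--Markov maps under the invariant
measure. Our deduction of Theorem \ref{T2} from Theorem \ref{T3} is in the same spirit,
and uses Ibragimov's test function argument for the lower bound.

\textbf{\emph{Tools.}} Holomorphic spaces on domains that shrink with $|\Im s|$ come
from Guillop\'e, Lin and Zworski \cite{GLZ}. Transfer operators stopped at a given scale
are used by Bourgain and Dyatlov \cite{BDy}. Tsujii \cite{Ts} derives explicit spectral
bounds from the almost orthogonality of branches.

\subsection{Plan of the paper}
Section 2 deals with words and their arithmetic. Section 3 bounds the generating
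functions. Section 4 proves the main theorems, except for Theorem \ref{T1}$(iii)$, which
is proved in Section 5. As in \cite{CV}, letters mark quoted theorems and numbers mark
the statements proved here.

\section{The main objects}

\subsection{Words}
A word $h=(m_1,\dots,m_k)$, possibly empty, has depth $|h|=k$, weight
$z(h)=\prod z_{m_i}$ and cost $c(h)=\sum c(m_i)$. We write
\[
\prod_{i=1}^k\begin{pmatrix}0&1\\1&m_i\end{pmatrix}
=\begin{pmatrix}p'_h&p_h\\q'_h&q_h\end{pmatrix},\qquad
h(\xi)=\frac{p'_h\xi+p_h}{q'_h\xi+q_h},\qquad
x_h=\frac{p_h}{q_h},\qquad y_h=\frac{q'_h}{q_h}.
\]
The fractions $x_h,y_h$ are irreducible and lie in $[0,1]$. Reversing $h$ exchanges them
and preserves $q_h$. Concatenation satisfies
\begin{equation}\label{concat}
q_{uv}=q_uq_v(1+y_ux_v),\qquad q_{umv}=q_uq_v(m+y_u+x_v).
\end{equation}
At most two words share a value of $x_h$, or of $y_h$. Hence there are $O(X^2)$ words
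with $q_h\le X$, and $O(1+X^2\ell)$ of them have $x_h$ (or $y_h$) in a given interval of
length $\ell$. Since $q_h\ge m_1\cdots m_k$ and $q_h\ge2^{(k-1)/2}$,
\begin{equation}\label{zbound}
|z_m|\le(2m)^\delta\text{ for all }m\quad\Longrightarrow\quad|z(h)|\le2q_h^{3\delta}
\qquad(0<\delta\le1).
\end{equation}
For a non-empty word, let $\eta(h)$ be the largest eigenvalue of its matrix. It lies in
$[q_h,2q_h]$ and is invariant under rotation of the word.

\subsection{Generating functions of interest}
Let $\mathcal W_N$ be the set of non-empty words of even depth with $\eta(h)\le N$. Put
\[
S(N,z)=\sum_{h\in\mathcal W_N}z(h)=\sum_{m\ge1}S_m(N,z),
\]
where $S_m$ gathers the words whose first digit is $m$. The Dirichlet series of $S_m$ is
$z_mE_m$, with
\[
E_m(s,z)=\sum_{|g|\text{ odd}}z(g)\,\eta(mg)^{-s}.
\]
Call a word \emph{exceptional} if it belongs to exactly one of two sets: $\mathcal W_N$,
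and the set of smallest periods of elements of $\PP_N$.

\begin{lemma}\label{prim}
There are $O(N\log N)$ exceptional words, and they satisfy $q_h\le N$. If
$\E[c^2]<\infty$, the sum of $c(h)^2$ over them is $O(N\log^5N)$, and
$\sum_{x\in\PP_N}C(x)^2\ll N^2\log^2N$.
\end{lemma}

\begin{proof}
An exceptional word is a smallest period of odd depth or a proper power. It is thus of
the form $g^j$, with $q_g\le\sqrt N$ and $j\ll\log N$. By the Cauchy--Schwarz inequality
and \eqref{concat},
\[
\sum_{q_g\le Y}c(g)^2\ll\log(2Y)\sum_mc(m)^2\,\#\{(u,v)\mid q_uq_v\le Y/m\}
\ll Y^2\log^2(2Y).
\]
Apply this with $Y=\sqrt N$ and with $Y=N$.
\end{proof}

\subsection{Short intervals}
The next bound will serve to truncate Perron's formula.

\begin{lemma}\label{short}
Let $m,X\ge1$. The number of words $g$ of odd depth with $q_g\le2X$, and with $\eta(mg)$
in a given interval of length $m\sqrt X$, is $O_\eps(X^{3/2+\eps})$.
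\end{lemma}

\begin{proof}
Drop the index $g$. We have $pq'\equiv1\pmod q$ and
$\eta(mg)+\eta(mg)^{-1}=mq+p+q'$. So $mq+p+q'$ lies in an interval of length
$m\sqrt X$, and $q$ takes $O(\sqrt X+X/m)$ values. For each $q$, the sum $p+q'$ lies in
an interval of length $L=\min(m\sqrt X,4X)\ge\sqrt X$.

Weil's bound $O_\eps(q^{1/2+\eps}\gcd(j,q)^{1/2})$ for the Kloosterman sums
$\sum_pe^{2\pi ij(p+\bar p)/q}$ \cite[Chapter 11]{IK}, with the Erd\H os--Tur\'an
inequality, leaves $O_\eps(L+q^{1/2+\eps})$ values of $p$. Finally,
$(\sqrt X+X/m)L\le5X^{3/2}$.
\end{proof}

\section{Generating functions and weighted transfer operators}

We write $s=\sigma+i\tau$ and fix $0<\eps<1/4$. In this section, implied constants
depend at most on $\eps$ unless stated otherwise.

\subsection{Functional spaces and traces}
For $0<\rho\le1$, let
\[
\Omega_\rho=\{t+i\alpha\mid-\tfrac14<t<\tfrac32,\ |\alpha|<\rho(1+t)\}.
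\]
Let $\BB_\rho$ be the Hilbert space of holomorphic functions on $\Omega_\rho$ with norm
$\|f\|^2=\rho^{-1}\int_{\Omega_\rho}|f|^2$. For $\xi=t+i\alpha\in\Omega_\rho$, the point
$\zeta=1/(m+\xi)$ satisfies
\[
0<\Re\zeta<\frac43,\qquad
\frac{|\Im\zeta|}{1+\Re\zeta}=\frac{|\alpha|}{|m+\xi|^2+m+t}\le\frac\rho{2+t}<\frac{4\rho}7 .
\]
It therefore lies in $\Omega_\rho$, at distance $\gg\rho$ from the boundary. The
component operators
\[
\HH_{[h]}f(\xi)=(q_h+q'_h\xi)^{-s}f(h(\xi))
\]
act on $\BB_\rho$, and $\HH_{[uv]}=\HH_{[v]}\HH_{[u]}$. We use two known results.

\begin{known}[Ruelle, Mayer; see {\cite[Sections 2 and 4]{BJ}}]\label{B}
For a non-empty word $h$, the operator $\HH_{[h]}$ is of trace class on $\BB_\rho$. Its
trace norm is $O_\rho(q_h^{-\sigma})$, locally uniformly in $s$, and
\[
\Tr\HH_{[h]}=\frac{\eta(h)^{-s}}{1-(-1)^{|h|}\eta(h)^{-2}}.
\]
\end{known}

\begin{known}[Mayer \cite{Ma1,Ma2}; Selberg, see \cite{Iw}]\label{C}
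The dominant eigenvalue of $\HH_{2,\one}$ is $1$. It is simple, with projector
$f\mapsto\psi\int_0^1f$. For $\sigma>1$, the product
$\det(I-\HH_{s,\one})\det(I+\HH_{s,\one})$ is the Selberg zeta function of the modular
group at $s/2$. Its only zero in this half-plane is a simple zero at $s=2$.
\end{known}

Assume $|z_m|\le(2m)^\delta$, with $\delta\le\eps/6$. The function
\[
\Theta_m(s,z)=\Tr\big((I-\HH_{s,z})^{-1}\HH_{[m]}\big)
\]
is meromorphic for $\sigma>1+\delta$. For $\sigma>2+3\delta$ it equals
$\sum_gz(g)\Tr\HH_{[mg]}$, so it does not depend on $\rho$. By Theorem \ref{B} and
\eqref{zbound},
\begin{equation}\label{ETheta}
E_m(s,z)=\tfrac12\big(\Theta_m(s,z)-\Theta_m(s,-z)\big)+O(m^{-\sigma}).
\end{equation}
The last term is a series over $g$, with general term
$O(q_g^{3\delta}(mq_g)^{-\sigma-2})$. It is analytic for $\sigma>1$, and \eqref{ETheta}
provides the continuation of $E_m$.

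\subsection{Near the real axis}\label{Snear}
Here we work on $\BB_1$. For $0<b<1/2$, let $\mathcal L_b$ be the Banach space of
sequences $u$ with norm $\sum|u_m|m^{b-2}$. The map $(s,u)\mapsto\HH_{s,\one+u}$ is
analytic on $\{\sigma>2-b\}\times\mathcal L_b$. By perturbation theory, the eigenvalue
$\lambda$ and its projector $\mathbf P$ are analytic near $(2,0)$. At this point,
\[
\partial_s\lambda=\int_0^1\psi(x)\log x\,dx=-\mathcal E/2,\qquad
\partial_u\lambda[f]=\E[f].
\]
The implicit function theorem now defines $s(z)$, $r(z)$, $U$ and $V$ as analytic
functions of $z-\one$ near $0$ in $\mathcal L_b$. It also defines
\[
r_m(z)=-\frac{z_m\Tr(\mathbf P\HH_{[m]})}{2s\,\partial_s\lambda}\bigg|_{s=s(z)},
\qquad\text{with}\quad\sum_mr_m=r,\quad r_m(z)\ll|z_m|m^{-\Re s(z)}.
\]
By H\"older's inequality, the norm of $u$ in $\mathcal L_{1/4}$ is $O(\|u\|_{3/2})$.
These functions are therefore defined on $\mathcal Z_\delta$ for small $\delta$, and
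\begin{equation}\label{UV}
U(\one+u)=\frac2{\mathcal E}\E[u]+\frac12U''[u,u]+O(\|u\|_{3/2}^3),\qquad
V(\one+u)=O(\|u\|_{3/2}).
\end{equation}
The bilinear form $U''$ is bounded for the norm $\|\cdot\|_{3/2}$.

\begin{proposition}\label{near}
Given $K_0\ge1$, there is $\delta\le\eps/6$ such that the following holds for
$z\in\mathcal Z_\delta$ and $m\ge1$. One has $|s(z)-2|\le\eps/2$. In the rectangle
$3/2+\eps\le\sigma\le3$, $|\tau|\le K_0$, the only possible pole of $z_mE_m(s,z)/s$ is
$s(z)$. It is simple, with residue $r_m(z)$. On the left side of the rectangle,
$E_m(s,z)\ll_{K_0}m^{-\sigma}$.
\end{proposition}

\begin{proof}
On the rectangle, the trace norm of $\HH_{s,z}-\HH_{s,\one}$ is
$\ll_{K_0}\sum|z_m-1|m^{-3/2-\eps}\ll\delta$. For small $\delta$, Theorem \ref{C} and
Rouch\'e's theorem show that $\det(I+\HH_{s,z})$ has no zero there, and that
$\det(I-\HH_{s,z})$ has exactly one. This zero is $s(z)=2+O(\delta)$. Both
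quasi-inverses are uniformly bounded on the left side. Near $s(z)$, the difference
$(I-\HH_{s,z})^{-1}-\mathbf P/(1-\lambda)$ is analytic. Conclude with \eqref{ETheta}.
\end{proof}

\subsection{Almost orthogonality}
From now on $K\ge1$, $K\le|\tau|\le2K$ and $1\le\sigma\le3$. For fixed $\sigma$, we write
$\Av F=K^{-1}\int_{K\le|\tau|\le2K}F\,d\tau$.

\begin{lemma}\label{orth}
Let $\mathcal A$ be a set of words with $Q\le q_h\le16Q$, where $Q\ge1$. Let
$\mathbf A=\sum_{h\in\mathcal A}a_h\HH_{[h]}$, where $|a_h|\le1$ and $a_h$ does not
depend on $\tau$.
\begin{itemize}
\item[$(a)$] Suppose that each interval of length $K^{-1}+Q^{-2}$ contains $x_h$ for at
most $n_1$ words of $\mathcal A$. Then $\|\mathbf A\|^2\ll Q^{2-2\sigma}n_1$ on
$\BB_{1/K}$.
\item[$(b)$] Let $\rho_1,\rho_2\in[1/K,1]$ and $Q\ge10\sqrt K$, and assume
$y_h\le1/(K\rho_2)$ on $\mathcal A$. Suppose that each box with sides $\rho_1,1/K,1/K$
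contains $(x_h,y_h,\log q_h)$ for at most $n_3$ words of $\mathcal A$. Then $\mathbf A$
maps $\BB_{\rho_1}$ to $\BB_{\rho_2}$, and its Hilbert--Schmidt norm satisfies
\[
\Av\|\mathbf A\|_{\HS}^2\ll\rho_1^{-1}Q^{-2\sigma}|\mathcal A|\,n_3.
\]
\end{itemize}
\end{lemma}

\begin{proof}
In $(a)$, put $\rho_1=\rho_2=1/K$. If $Q<10$, there are $O(1)$ words, and each component
has norm $O(1)$ by a change of variables. We thus assume $Q\ge10$.

\textbf{\emph{Inner products.}} Let $R=[-1/3,2]+i[-3\rho_2,3\rho_2]$. For
$\xi=t+i\alpha\in R$ we have $|1+y_h\xi|\ge2/3$, whence
\[
|h(\xi)-x_h|=\frac{|\xi|}{q_h^2|1+y_h\xi|}\le\frac6{Q^2},\qquad
|\Im h(\xi)|\le\frac{7\rho_2}{Q^2}\le\frac{7\rho_1}{100}.
\]
The disk $D_{h,\xi}$ of center $h(\xi)$ and radius $\rho_1/10$ thus lies in
$\Omega_{\rho_1}$, at distance at least $\rho_1/20$ from the boundary. For
$f\in\BB_{\rho_1}$, put
\[
\phi_h=f\circ h,\quad\phi_h^*(\xi)^2=\rho_1^{-2}\int_{D_{h,\xi}}|f|^2,\quad
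F_h^2=\rho_2^{-1}\int_R(\phi_h^*)^2,\quad\Lambda=1+\frac1{\rho_1Q^2}.
\]
The first three derivatives of $h$ are $O(Q^{-2})$, so Cauchy's estimates give
\begin{equation}\label{ampl}
\partial_t^j\phi_h\ll\Lambda^j\phi_h^*\qquad(0\le j\le3).
\end{equation}
Fix a smooth $\chi\ge0$, supported in $]-1/3,2[$ and equal to $1$ on $[-1/4,3/2]$. Then
$\|\mathbf Af\|^2\le\sum_{h,k}a_h\bar a_kI(h,k)$, where
\[
I(h,k)=\rho_2^{-1}\int_R\chi(t)\,(q_h+q_h'\xi)^{-s}\phi_h\;
\overline{(q_k+q_k'\xi)^{-s}\phi_k}.
\]
Write
\[
(q_h+q_h'\xi)^{-s}=(q_h+q_h't)^{-i\tau}\,b_h,\qquad
b_h=(q_h+q_h't)^{-\sigma}\Big(1+\frac{iy_h\alpha}{1+y_ht}\Big)^{-s}.
\]
Since $|y_h\alpha|\le3/K$, both $\partial_t^jb_h$ and $K^j\partial_\tau^jb_h$ are
$O(Q^{-\sigma})$ for $j\le3$. The oscillating factor in $I(h,k)$ is
$e^{-i\tau\Psi(t)}$, with
\[
\Psi(t)=\log\frac{q_h(1+y_ht)}{q_k(1+y_kt)},\qquad
\Psi'(t)=\frac{y_h-y_k}{(1+y_ht)(1+y_kt)}.
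\]
Integrate three times by parts in $t$ when $K|y_h-y_k|>\Lambda$, and apply the
Cauchy--Schwarz inequality. This uses only \eqref{ampl}, and gives
\begin{equation}\label{ibp}
I(h,k)\ll Q^{-2\sigma}F_hF_k\,(1+K|y_h-y_k|/\Lambda)^{-3}.
\end{equation}

\textbf{\emph{Assertion $(a)$.}} Put $\ell=\Lambda/K=K^{-1}+Q^{-2}$. An interval of
length $\ell$ contains $y_h$ for $O(Q^2\ell)$ words. So \eqref{ibp} gives
$\|\mathbf Af\|^2\ll Q^{2-2\sigma}\ell\sum F_h^2$.

For a given $\zeta$, the set $\{\xi\in R\mid\zeta\in D_{h,\xi}\}$ has diameter
$\ll\min(1,Q^2/K)$, hence area $\ll1/(K\Lambda)$. It is empty unless
$|\zeta-x_h|\le6\ell$. Therefore
\[
F_h^2\ll\frac{K^2}\Lambda\int_{\Omega_{1/K}\cap\{|\zeta-x_h|\le6\ell\}}|f|^2,
\qquad\sum_hF_h^2\ll\frac{n_1}\ell\|f\|^2.
\]

\textbf{\emph{Assertion $(b)$.}} Now $\Lambda\le2$. Majorize $\Av$ by a smooth average
supported in $K/2<|\tau|<3K$. If $|\log(q_h/q_k)|\ge4|y_h-y_k|$, then
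$|\Psi|\ge\frac12|\log(q_h/q_k)|$, and we may integrate by parts in $\tau$ instead of
$t$. In all cases, the smooth average of $I(h,k)$ is
\begin{equation}\label{ibp2}
\ll Q^{-2\sigma}F_hF_k\,\big(1+K|y_h-y_k|+K|\log(q_h/q_k)|\big)^{-3}.
\end{equation}

Let $\mathcal A_j$ gather the words with $j\rho_1\le x_h<(j+1)\rho_1$. Let $\BB^j$ be
the analogue of $\BB_{\rho_1}$ on $\Omega_{\rho_1}\cap\{|\Re\zeta-j\rho_1|<2\rho_1\}$.
For $h\in\mathcal A_j$, the disks $D_{h,\xi}$ lie in this domain, at distance at least
$\rho_1/20$ from its boundary. So the part $\mathbf A_j$ of $\mathbf A$ indexed by
$\mathcal A_j$ is defined on $\BB^j$, and \eqref{ibp2} holds for $f\in\BB^j$.

The restriction map $\BB_{\rho_1}\to\bigoplus_j\BB^j$ has norm at most $2$, whence
$\|\mathbf A\|_{\HS}^2\le4\sum_j\|\mathbf A_j\|_{\HS}^2$. For an orthonormal basis
$(f_n)$ of $\BB^j$, the mean value inequality gives $\sum_n|f_n|^2\ll\rho_1^{-1}$ on the
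disks $D_{h,\xi}$. By \eqref{ibp2},
\[
\Av\|\mathbf A_j\|_{\HS}^2\ll Q^{-2\sigma}n_3\sum_{h\in\mathcal A_j}\sum_nF_h(f_n)^2
\ll\rho_1^{-1}Q^{-2\sigma}|\mathcal A_j|\,n_3.\qedhere
\]
\end{proof}

We now join two sets of words across a digit $m$. The width of the intermediate space is
adapted to $m$.

\begin{lemma}\label{join}
For $j=1,2$, let $\mathcal A_j$ be a set of words with $Q_j\le q_h\le8Q_j$, where
$Q_j\ge10\sqrt K$, and put
\[
e_j=Q_j^{-2\sigma}|\mathcal A_j|\,(1+Q_j/K)^2.
\]
Let $|a_u|,|a'_v|\le1$ be independent of $\tau$. For every $m\ge1$, the trace norm on
$\BB_{1/K}$ satisfies
\[
\Av\Big\|\sum_{u\in\mathcal A_1}\sum_{v\in\mathcal A_2}a_ua'_v\HH_{[vmu]}\Big\|_{\rm tr}
\ll m^{-\sigma}K\sqrt{e_1e_2}.
\]
\end{lemma}

\begin{proof}
Put $\rho=\min(m/K,1)$. The operator is $\mathbf A_1\mathbf A_2$, with
\[
\mathbf A_1=\sum a_u\HH_{[u]}:\BB_\rho\to\BB_{1/K},\qquad
\mathbf A_2=\sum a'_v\HH_{[vm]}:\BB_{1/K}\to\BB_\rho.
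\]
We apply Lemma \ref{orth}$(b)$ to each factor. For $\mathbf A_1$, a box confines each of
$q_u$ and $q_u'$ to an interval of length $O(Q_1/K)$. So $n_3\ll(1+Q_1/K)^2$ and
$\Av\|\mathbf A_1\|_{\HS}^2\ll e_1/\rho$.

For $h=vm$, we have $q_h\in[mQ_2,16mQ_2]$, $|x_h-x_v|\le1/K$ and
\[
\frac1{m+1}\le y_h=\frac{q_v}{q_h}\le\frac1m\le\frac1{K\rho}.
\]
A cube of side $1/K$ confines $\log y_h$, and hence $\log q_v$, to an interval of length
$O(\rho)$. This leaves $O(1+Q_2\rho)$ values of $q_v$, and then $O(1+Q_2/K)$ values of
$p_v$. So $n_3\ll K\rho(1+Q_2/K)^2$ and
$\Av\|\mathbf A_2\|_{\HS}^2\ll K^2\rho\,m^{-2\sigma}e_2$.

Conclude with
$\|\mathbf A_1\mathbf A_2\|_{\rm tr}\le\|\mathbf A_1\|_{\HS}\|\mathbf A_2\|_{\HS}$ and
the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Far from the real axis}
For $X\ge1$, let $\mathcal C(X)$ be the set of words $gn$, with last digit $n$, such that
$q_g\le X<q_{gn}$. A \emph{dyadic class} is defined by $Q\le q_h<2Q$, with $Q$ a power
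of $2$.

\begin{proposition}\label{far}
There is $K_0=K_0(\eps)$ such that the following holds for $K\ge K_0$,
$3/2+\eps\le\sigma\le3$ and $|z_m|\le(2m)^{\eps/6}$.
\begin{itemize}
\item[$(a)$] The operator $I-\HH_{s,z}$ is invertible on $\BB_{1/K}$, and its inverse
has norm $O(1)$.
\item[$(b)$] There is a set $\mathcal S_K$ of words, with $q_g\le16K^2$, such that for
every $m\ge1$,
\[
\Av\Big|E_m(s,z)-\sum_{g\in\mathcal S_K,\ |g|\ \rm odd}z(g)\,\eta(mg)^{-s}\Big|
\ll m^{-\sigma}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{zbound}, $z(h)\ll q_h^{\eps/2}$.

$(a)$ Put
\[
\mathbf G=\sum_{q_g\le\sqrt K}z(g)\HH_{[g]},\qquad
\mathbf L=\sum_{h\in\mathcal C(\sqrt K)}z(h)\HH_{[h]}.
\]
The first sum includes the empty word. Appending a digit to $g$ gives
\begin{equation}\label{renew}
(I-\HH_{s,z})\,\mathbf G=I-\mathbf L.
\end{equation}
Apply Lemma \ref{orth}$(a)$ to each dyadic class. For $\mathbf G$ we have $n_1\ll1$, so
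$\|\mathbf G\|\ll1$.

For $gn\in\mathcal C(\sqrt K)$, the point $x_{gn}$ lies in $g([0,1])$, an interval of
length at least $1/(2K)$. Such intervals of equal depth have disjoint interiors, and
there are $O(\log K)$ depths. Each $g$ gives at most $2Q$ words in the class $Q$. Hence
$n_1\ll Q\log K$, and
\[
\|\mathbf L\|\ll\sum_{Q\ge\sqrt K/2}Q^{3/2-\sigma+\eps/2}\sqrt{\log K}
\ll K^{-\eps/4}\sqrt{\log K}.
\]
This is at most $1/2$ for large $K$. By \eqref{renew} and the Fredholm alternative,
$(I-\HH_{s,z})^{-1}=\mathbf G(I-\mathbf L)^{-1}$.

$(b)$ We divide the words $g$ into three families.

\emph{Long words} are the words $g=ug_0v$, where $u$ and the reversal of $v$ belong to
$\mathcal C(K)$ and $g_0$ is arbitrary. This factorization is unique.

Any other word with $q_g>K$ is uniquely $g=unv$, where $un\in\mathcal C(K)$ and
$q_v\le K$. Let $A,M,B$ be the dyadic classes of $q_u,n,q_v$. We call $g$ a \emph{middle
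word} if $J:=AMB>K^2$. This inequality implies $AM>K$, so the condition $q_{un}>K$ is
then automatic. The middle words with given $(A,M,B)$ thus form a product set in
$(u,n,v)$.

The remaining words form $\mathcal S_K$. They satisfy $q_g\le16K^2$ by \eqref{concat}.

The series $\Theta_m$ splits accordingly. The long words contribute
\[
\sum_{u,v}z(u)z(v)\Tr\big((I-\HH_{s,z})^{-1}\HH_{[vmu]}\big).
\]
For fixed $K$, this sum and the sum over middle words have at most two unbounded digits.
They converge for $\sigma>1+\eps/6$, away from the poles of the quasi-inverse, so the
splitting persists there. By \eqref{ETheta}, it suffices to show that the modulus of
each of these two sums has average $O(m^{-\sigma})$.

\textbf{\emph{Long words.}} A dyadic class $Q\ge K/2$ of $\mathcal C(K)$ has at most
$\sum_{q_g\le K}2Q/q_g\ll QK$ elements. In Lemma \ref{join} this gives
$e_j\ll Q_j^{3-2\sigma}/K$. With $(a)$, the average is
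\[
\ll m^{-\sigma}\sum_{Q_1,Q_2}(Q_1Q_2)^{3/2-\sigma+\eps/2}\ll m^{-\sigma}.
\]

\textbf{\emph{Middle words.}} We show that each triple $(A,M,B)$ contributes
$O(m^{-\sigma}J^{3/2-\sigma+\eps/2})$. This is summable over the triples.

If $A,B<10\sqrt K$, there are $\ll JAB\ll JK\le J^{3/2}$ words, and Theorem \ref{B}
gives the bound term by term.

If $B\ge\max(A,10\sqrt K)$, apply Lemma \ref{join} with $\mathcal A_1=\{un\}$ and
$\mathcal A_2=\{v\}$. Since $AM>K\ge B$,
\[
e_1\ll(AM)^{3-2\sigma}\frac A{K^2},\qquad e_2\ll\frac{B^{3-2\sigma}}B,\qquad
K\sqrt{e_1e_2}\ll J^{3/2-\sigma}.
\]
In the remaining case $A\ge\max(B,10\sqrt K)$, take $\mathcal A_1=\{u\}$ and
$\mathcal A_2=\{nv\}$. The same computation applies with $A$ and $B$ exchanged.
\end{proof}

\section{Extraction of coefficients and limit laws}

\subsection{The weighted count}
Put $\omega(X)=\min(X^{3/2+\eps},X^{2-\eps})$.

\begin{theorem}\label{first}
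For $0<\eps<1/4$ there is $\delta>0$ such that, uniformly in $z\in\mathcal Z_\delta$,
$m\ge1$ and $N\ge3$,
\[
S_m(N,z)=r_m(z)N^{s(z)}+O\big(|z_m|\,\omega(N/m)\big).
\]
\end{theorem}

\begin{proof}
Take $K_0$ from Proposition \ref{far}, then $\delta$ from Proposition \ref{near}. Put
$X=N/m$. The main term is $O(|z_m|X^{\Re s(z)})$. The sum $S_m$ vanishes for $X<1$, and
is $O(|z_m|)$ for bounded $X$. We may thus assume that $X$ is large.

Choose $K_1=2^jK_0$ in $]\sqrt X/24,\sqrt X/12]$, and let $Y\in[K_1,2K_1]$. Perron's
formula gives
\[
S_m(N,z)=\frac{z_m}{2\pi i}\int_{2+\eps-iY}^{2+\eps+iY}E_m(s,z)\frac{N^s}s\,ds
+O(|z_m|\mathcal R),
\]
\[
\mathcal R=\sum_{|g|\text{ odd}}q_g^{\eps/2}\Big(\frac N{\eta(mg)}\Big)^{2+\eps}
\min\Big(1,\frac1{Y|\log(N/\eta(mg))|}\Big).
\]
The terms with $\eta(mg)\notin[N/2,2N]$ contribute $O(X^{2+\eps}/Y)$. For the others,
cut $[N/2,2N]$ into intervals of length $m\sqrt X\asymp N/Y$ and use Lemma \ref{short}.
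This gives $\mathcal R\ll X^{3/2+2\eps}$.

Move the segment to $\sigma=3/2+\eps$, and average the resulting identity over $Y$. By
Propositions \ref{near} and \ref{far}$(a)$, the only residue is $r_m(z)N^{s(z)}$. The
part $|\tau|\le K_0$ of the left side of the contour contributes $O(X^{3/2+\eps})$ to
the integral. In each range $K\le|\tau|\le2K$, with $K=K_0,2K_0,\dots,K_1$, we separate
from $E_m$ the sum over $\mathcal S_K$.

By Proposition \ref{far}$(b)$, what remains of $E_m$ contributes $O(X^{3/2+\eps})$ in
each range of the left side, and $O(X^{2+\eps}/K_1)$ on the horizontal sides.

For $g\in\mathcal S_K$ we have $\eta(mg)\le4mq_g\le N/2$. An integration by parts shows
that the integral of $(N/\eta(mg))^s/s$ over any vertical segment in the range is
$O((X/q_g)^\sigma/K)$. So $\mathcal S_K$ contributes to the left side
\[
\ll\frac{X^{3/2+\eps}}K\sum_{q_g\le16K^2}q_g^{-3/2}\ll X^{3/2+\eps}.
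\]
On the horizontal sides, $\mathcal S_{K_1}$ contributes
\[
\ll\frac1Y\sum_{q_g\le X}q_g^{\eps/2}\Big(\frac X{q_g}\Big)^{2+\eps}\ll X^{3/2+\eps}.
\]
There are $O(\log X)$ ranges, so the total error is $O(|z_m|X^{3/2+2\eps})$. Replace
$\eps$ by $\eps/2$.
\end{proof}

Summing over $m$, we obtain $S(N,z)=r(z)N^{s(z)}+O(N^{3/2+\eps})$. By Lemma \ref{prim}
and \eqref{zbound}, the exceptional words contribute $O(N^{1+3\delta}\log N)$. This
proves Theorem \ref{T3}.

From now on, implied constants may depend on the cost.

\subsection{Mean and variance: proof of Theorem \ref{T1}$(i)$}
Choose $\eps<\min(\beta,1/2-\beta)$. For a sequence $a$ with $\|a\|_\infty<\delta/2$,
the weights $z=e^a$ belong to $\mathcal Z_\delta$. The remainders
\[
\Delta(a)=S(N,z)-r(z)N^{s(z)},\qquad\Delta_m(a)=S_m(N,z)-r_m(z)N^{s(z)}
\]
are analytic in $a$. Write $\partial_f$ for the derivative in the direction of a bounded
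sequence $f$, and $\partial_m=\partial/\partial a_m$. Since $\mathcal W_N$ is invariant
under rotation,
\[
\partial_mS=\sum_{h\in\mathcal W_N}\#\{i\mid m_i=m\}\,z(h)
=\sum_{h\in\mathcal W_N,\ m_1=m}|h|\,z(h)=\partial_{\one}S_m.
\]
Hence $\partial_m\Delta-\partial_{\one}\Delta_m$ is $N^{s(z)}$ times a polynomial in
$\log N$. By Cauchy's estimate it is $O(N^{3/2+\eps})$ for each $a$, so it vanishes.
Theorem \ref{first} and Cauchy's estimates now give
\begin{equation}\label{deriv}
\partial_m\Delta(0)\ll\omega(N/m),\qquad
\partial_f\partial_m\Delta(0)\ll\|f\|_\infty\,\omega(N/m).
\end{equation}

Assume first that $c$ has finite support. Let $c_m(n)$ be $c(n)$, $c(n)/2$ or $0$,
according as $c(n)$ is smaller than, equal to or larger than $c(m)$. Then
$\partial_c^2=2\sum_mc(m)\,\partial_{c_m}\partial_m$ and $\|c_m\|_\infty\le c(m)$. With
$A_N=\mu\log N+\mu_1$ and $B_N=\nu\log N+\nu_1$, the bounds \eqref{deriv} give
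\begin{align}
\sum_{h\in\mathcal W_N}c(h)&=r(\one)N^2A_N+O\Big(\sum_mc(m)\,\omega(N/m)\Big),\label{mom1}\\
\sum_{h\in\mathcal W_N}c(h)^2&=r(\one)N^2(A_N^2+B_N)+O\Big(\sum_mc(m)^2\,\omega(N/m)\Big).
\label{mom2}
\end{align}
These implied constants do not depend on $c$. Under $(T_\beta)$, both $c$ and $c^2$
belong to $\mathcal L_{\beta/2}$. Truncating $c$ and passing to the limit therefore
extends \eqref{mom1} and \eqref{mom2} to such costs.

The error in \eqref{mom1} is $O(N^{3/2+\eps})$ by the Cauchy--Schwarz inequality. The
error in \eqref{mom2} is
\[
\ll\sum_{M\text{ dyadic}}M^{2-\beta}\omega(N/M)\ll N^{2-\beta}.
\]
Return to $\PP_N$ with Lemma \ref{prim}, and divide by
$|\PP_N|=r(\one)N^2+O(N^{3/2+\eps})$. This gives \eqref{mv}. \qed

\subsection{Positivity of the variance}

\begin{lemma}\label{pos}
If $\E[c^2]<\infty$, then $\nu=(2/\mathcal E)\E[c^2]+U''[c,c]$ is positive.
\end{lemma}

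\begin{proof}
Let $T$ be the Gauss map, and let $f_z$ be the dominant eigenfunction of
$\HH_{s(z),z}$, with $\int_0^1f_z=1$. Let $g$ be the derivative of $\log f_z$ at $\one$
in the direction $c$. It is continuous on $[0,1]$, and depends continuously on $c$ for
the norm $\|\cdot\|_2$.

Suppose that $c$ has finite support. For $z=e^{wc}$ with $w$ real and small, put
\[
\phi_w(x)=wc(\lfloor1/x\rfloor)+s(z)\log x+\log f_z(x)-\log f_z(Tx).
\]
Then $\sum_{Tx=y}e^{\phi_w(x)}=1$. Differentiate twice at $w=0$ and integrate against
$\psi(y)\,dy$. This yields
\[
\frac{\mathcal E\nu}2=\int_0^1\big(c(\lfloor1/x\rfloor)+\mu\log x+g(x)-g(Tx)\big)^2\psi(x)\,dx.
\]
By continuity, this formula holds whenever $\E[c^2]<\infty$.

If $\nu=0$, then $c(m)-\mu\log(m+y)+g(1/(m+y))=g(y)$ for all $m$ and all $y\in[0,1]$.
Subtracting the case $y=0$ and letting $m\to\infty$ shows that $g$ is constant. Then
$\mu=0$, which contradicts $\E[c]>0$.
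\end{proof}

\subsection{Limit laws: proof of Theorem \ref{T2}}\label{Slaw}
Put $n=\log N$ and $u=e^{i\theta c}-\one$, with $\theta$ real. By dominated convergence,
$\|u\|_2\to0$ as $\theta\to0$. Theorem \ref{T3} gives $\theta_0>0$ such that
\begin{equation}\label{cf}
\E_N[e^{i\theta C}]=\exp\big(nU(\one+u)+V(\one+u)\big)+O(N^{-1/3})
\qquad(|\theta|\le\theta_0).
\end{equation}

\textbf{\emph{Finite second moment.}} Put
\[
B(\theta)=\E[\min(|\theta c|^2,|\theta c|^3)],\qquad L_N=nB(n^{-1/2}),\qquad
e_3(y)=e^{iy}-1-iy+\frac{y^2}2.
\]
Then $L_N$ is the right side of $(i)$. As $\theta\to0$ we have
$|\theta|^3\ll B(\theta)=o(\theta^2)$, and so $n^{-1/2}\ll L_N=o(1)$. Moreover
$\|u\|_{3/2}\ll|\theta|$ and $\|u-i\theta c\|_{3/2}^{3/2}\ll B(\theta)$. By \eqref{UV},
\begin{equation}\label{Rtheta}
R(\theta):=U(\one+u)-i\mu\theta+\frac{\nu\theta^2}2
=\frac2{\mathcal E}\E[e_3(\theta c)]+O\big(|\theta|B(\theta)^{2/3}\big).
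\end{equation}
In particular $R(\theta)\ll B(\theta)$. By Lemma \ref{pos}, we may decrease $\theta_0$
so that $|R(\theta)|\le\nu\theta^2/4$ for $|\theta|\le\theta_0$.

Let $\varphi_N$ be the characteristic function of $(C-\mu n)/\sqrt n$. Since
$nB(t/\sqrt n)\le(t^2+|t|^3)L_N$, we get from \eqref{cf}, for $|t|\le\theta_0\sqrt n$,
\[
\varphi_N(t)-e^{-\nu t^2/2}\ll(|t|+|t|^3)\,e^{-\nu t^2/4}L_N+N^{-1/3}.
\]
For $|t|\le1/N$ we use instead the bound $O(n|t|)$, which follows from Lemma \ref{prim}.
Esseen's smoothing inequality \cite[Chapter XVI]{Fe} gives
\[
d_N\ll\int_{|t|\le\theta_0\sqrt n}\frac{|\varphi_N(t)-e^{-\nu t^2/2}|}{|t|}\,dt
+n^{-1/2}\ll L_N.
\]

For the lower bound, fix a non-zero smooth $\chi\ge0$ supported in $]1,2[$, and put
\[
I_N=\int\chi(t)\big(e^{\nu t^2/2}\varphi_N(t)-1\big)\,dt.
\]
This is the integral of a fixed Schwartz function against the difference of two laws:
that of $(C-\mu n)/\sqrt n$, and the centered Gaussian law of variance $\nu$. An
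integration by parts gives $I_N\ll d_N$. On the other hand, \eqref{cf} and
\eqref{Rtheta} give
\[
I_N=\frac{2n}{\mathcal E}\int\chi(t)\,\E[e_3(tc/\sqrt n)]\,dt
+O\big(L_N^2+n^{-1/2}+n^{-1/6}L_N^{2/3}\big).
\]
For $y\ge0$,
\[
\Re e_3(y)-\Im e_3(y)=\Big(\cos y-1+\frac{y^2}2\Big)+(y-\sin y)\gg\min(y^2,y^3).
\]
The main term of $I_N$ thus has modulus $\gg L_N$. Since $L_N\to0$, Young's inequality
yields $L_N\ll d_N+n^{-1/2}$. This proves $(i)$.

\textbf{\emph{Infinite second moment.}} As $\theta\to0$, Fatou's lemma gives
$\theta=o(\|u\|_2)$. For every $y>0$,
\[
\|u\|_{3/2}\le y|\theta|+\|u\|_2\,\E[\one_{c>y}]^{1/6},
\]
so $\|u\|_{3/2}=o(\|u\|_2)$. Let $\varphi(\theta)=\E[e^{i\theta c}]=1+\E[u]$ and
$\ell=\lfloor2n/\mathcal E\rfloor$. We have $\Re\E[u]=-\|u\|_2^2/2$, and \eqref{UV} gives
\[
\Re\log\varphi(\theta)\sim-\tfrac12\|u\|_2^2,\qquad
nU+V-\ell\log\varphi(\theta)=o(1+\ell\|u\|_2^2).
\]
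With \eqref{cf}, it follows that
\begin{equation}\label{iid}
\E_N[e^{i\theta C}]-\varphi(\theta)^\ell\longrightarrow0
\qquad\text{whenever }\theta\to0\text{ and }N\to\infty.
\end{equation}
For $\theta=t/\sqrt n$ with fixed $t\ne0$, both terms in \eqref{iid} tend to $0$. So
neither $(C-a_N)/\sqrt n$ nor $(\Sigma_N-a_N)/\sqrt n$ is tight along any subsequence.
The convergence of either variable in $(ii)$ thus forces $b_N\to\infty$. Now $(ii)$
follows from \eqref{iid} with $\theta=t/b_N$, by L\'evy's continuity theorem.

\textbf{\emph{The two criteria.}} A non-degenerate law belongs to the domain of
attraction of the Gaussian law if and only if its truncated second moment is slowly
varying \cite[Chapter XVII]{Fe}. With $(i)$ and $(ii)$, this proves the first criterion
in $(iii)$.

If $d_N\to0$ for some constants $\mu,\nu$, then $(C-\mu n)/\sqrt n$ is tight. Hence
$\E[c^2]<\infty$, and by $(i)$ the constants are those of Section \ref{Sconst}. Finally,
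$\sqrt nL_N=\E[c^2\min(\sqrt n,c)]$ increases to $\E[c^3]$. This proves the second
criterion. \qed

\subsection{Necessity of the tail condition: proof of Theorem \ref{T1}$(ii)$}\label{Snec}
Assume \eqref{mv}. Then $(C-\E_N[C])/\sqrt{\log N}$ is tight, so $\E[c^2]<\infty$ by
Section \ref{Slaw}. Put
\[
P_k(s)=\sum_{x\in\PP}\frac{C(x)^k}{\epsilon(x)^s},\quad\HH=\HH_{s,\one},\quad
\mathbf R=(I-\HH^2)^{-1},\quad\mathbf C_k=\sum_mc(m)^k\HH_{[m]}.
\]
Write $\equiv$ for equality up to a Dirichlet series that converges absolutely for
$\sigma>1$. For $k\le2$, Lemma \ref{prim} and Theorem \ref{B} give
$P_k\equiv\sum c(h)^k\Tr\HH_{[h]}$, where the sum runs over non-empty words of even
depth. For $\sigma>2$, this sum is the $k$-th derivative at $w=0$ of
$\Tr\HH_w^2(I-\HH_w^2)^{-1}$, with $\HH_w=\HH+w\mathbf C_1+w^2\mathbf C_2/2$. Thus
\begin{equation}\label{Pk}
P_0\equiv\Tr\HH^2\mathbf R,\qquad P_1\equiv2\Tr\mathbf C_1\HH\mathbf R^2,\qquad
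P_2\equiv2\Tr\mathbf C_2\HH\mathbf R^2+D.
\end{equation}
Here $D$ is a finite sum of traces of products of $\HH$, $\mathbf R$ and two factors
$\mathbf C_1$. By Theorem \ref{C}, the only pole of $\mathbf R$ in $\sigma>1$ is $s=2$.

By \eqref{mv}, the sum of $C^2$ over $\PP_N$ is $|\PP_N|$ times a polynomial in
$\log N$, up to $O(N^{2-\beta}\log N)$. Taking Mellin transforms and using \eqref{Pk}
for $P_0$, we see that $P_2$ is meromorphic for $\sigma>2-\beta$, with no pole other
than $2$.

Let $\sigma_0\le2$ be the abscissa of convergence of $A(s)=\sum c(m)^2m^{-s}$. We must
prove $\sigma_0\le2-\beta$. Suppose the contrary, so that $\sigma_0>1$. By the
Cauchy--Schwarz inequality, $\mathbf C_1$ is analytic for $\sigma>(1+\sigma_0)/2$.
Locally uniformly in $s$, we have $\HH_{[m]}f=m^{-s}f(0)+O(m^{-\sigma-1}\|f\|)$ in
$\BB_1$. So \eqref{Pk} shows that the product
\[
G(s)A(s),\qquad\text{where}\quad G(s)=(\HH\mathbf R^21)(0),
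\]
extends meromorphically beyond the line $\sigma=\sigma_0$, with no pole other than $2$.

We claim that $G(\sigma)>0$ for $1<\sigma<2$. Then $A$ is analytic at $\sigma_0$ if
$\sigma_0<2$. If $\sigma_0=2$, then $A$ is meromorphic at $2$ and bounded on
$]2,\infty[$, so it is again analytic at $\sigma_0$. Both cases contradict Landau's
theorem on Dirichlet series with non-negative coefficients.

To prove the claim, we use the positivity that underlies Babenko's solution of Gauss's
problem \cite{Ba}. Take $s=\sigma$ and put
$\phi_j(t)=\sum_{|v|=j}q_v^{-\sigma}e^{-tx_v}$. By \eqref{concat} and reversal of $u$,
\[
(\HH^{j+k+1}1)(0)=\sum_{|u|=j,\ |v|=k}\ \sum_m\big(q_uq_v(m+y_u+x_v)\big)^{-\sigma}
=\frac1{\Gamma(\sigma)}\int_0^\infty\phi_j\phi_k\,\frac{t^{\sigma-1}dt}{e^t-1}.
\]
So $\langle f,g\rangle=(\HH f(\HH)g(\HH)1)(0)$ is a positive semi-definite form on real
polynomials. The spectrum of $\HH$ is a countable compact set that avoids $\pm1$. By
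Runge's theorem, $\mathbf R$ is a norm limit of real polynomials in $\HH$. The
Cauchy--Schwarz inequality, applied to these polynomials and to $g(t)=1-t^2$, gives
\[
0<\zeta(\sigma)^2=(\HH1)(0)^2\le G(\sigma)\,\langle g,g\rangle.
\]
The claim follows. \qed

\section{Smooth cut-offs and an open problem}

\subsection{Proof of Theorem \ref{T1}$(iii)$}
The series \eqref{Pk} involve the quasi-inverse only for $z=\pm\one$. For these weights
there is further cancellation among large digits.

\begin{proposition}\label{plain}
For $z=\pm\one$, Proposition \ref{far}$(a)$ holds in the strip $1+\eps\le\sigma\le3$.
\end{proposition}

\begin{proof}
We use \eqref{renew}. As before, $\|\mathbf G\|\ll1$. Write
$\mathbf L=\mathbf L'+\HH'\mathbf G$, where $\HH'=\sum_{m>\sqrt K}z_m\HH_{[m]}$. It
suffices to show that $\|\mathbf L'\|$ and $\|\HH'\|$ tend to $0$ as $K\to\infty$.

The operator $\mathbf L'$ runs over the words $gm$ with $q_g\le\sqrt K$ and
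$m_g<m\le\sqrt K$, for certain integers $m_g\ge0$. Restrict $q_g$ and $m$ to dyadic
classes $Q$ and $M$; the sum is empty unless $QM\gg\sqrt K$. Detect the condition
$1\le m-m_g\le\sqrt K$ with a Dirichlet kernel, whose $L^1$ norm is $O(\log K)$. This
separates the variables. Lemma \ref{orth}$(a)$ applies to each factor with $n_1\ll1$,
and gives the bound $O((QM)^{1-\sigma}\log K)$. Hence
$\|\mathbf L'\|\ll K^{-\eps/2}\log^3K$.

In $\HH'$, restrict $m$ to a dyadic class $M\ge\sqrt K/2$. Cut the class into blocks on
which $\lfloor K/m\rfloor$ is constant. The block that begins with $n$ has length
$O(M^2/K)$, and it maps $f$ to $(n+\xi)^{-s}\phi_n(\xi)$, where
\[
\phi_n(\xi)=\sum_mz_m\Big(\frac mn\Big)^{-s}a\Big(\frac1m,\xi\Big),\qquad
a(y,\xi)=\Big(\frac{1+y\xi}{1+\xi/n}\Big)^{-s}f\Big(\frac y{1+y\xi}\Big).
\]
Here $|y-1/n|\le1/K$ and $y^2\le1/K$. Let $\xi=t+i\alpha$ lie in the rectangle $R$ of
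Lemma \ref{orth}$(a)$. For $j\le3$, Cauchy's estimates give
\[
|\partial_t^ja|+K^{-1}|\partial_y\partial_t^ja|\ll f_n^*,\qquad
(f_n^*)^2=K^2\int_{\Omega_{1/K}\cap\{|\zeta-1/n|\le8/K\}}|f|^2,
\]
and $\sum_n(f_n^*)^2\ll K\|f\|^2$.

A real phase whose second derivative has modulus $\asymp\lambda_2$ gives sums of length
$L$ that are $O(L\lambda_2^{1/2}+\lambda_2^{-1/2})$, by van der Corput's test
\cite[Chapter 8]{IK}. With $\lambda_2=K/M^2$, the partial sums of $m^{-i\tau}$ within a
block are $O(M/\sqrt K)$. Since $z_m$ is constant, partial summation yields
$\partial_t^j\phi_n\ll f_n^*M/\sqrt K$.

This is \eqref{ampl} with $\Lambda=1$, so \eqref{ibp} applies to the words $(n)$. An
interval of length $1/K$ contains $O(1)$ of the points $1/n$. The squared norm of the
class $M$ is therefore $\ll M^{-2\sigma}(M^2/K)K=M^{2-2\sigma}$. Hence
$\|\HH'\|\ll K^{-\eps/2}$.
\end{proof}

Assume $(T_\beta)$, and let $2-\beta+\eps\le\sigma\le3$, with $\eps<\beta$. On
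$\BB_{1/K}$, evaluation at a point $1/(m+\xi)$ has norm $O(\sqrt K)$, so that
$\|\HH_{[m]}\|_{\HS}\ll\sqrt Km^{-\sigma}$. The operators $\HH$, $\mathbf C_1$ and
$\mathbf C_2$ thus have Hilbert--Schmidt norm $O(\sqrt K)$. Each trace in \eqref{Pk}
contains at least two of them, and $\|\mathbf R\|\ll1$ by Proposition \ref{plain}.

The series $P_0,P_1,P_2$ therefore have polynomial growth in this strip, and no pole
other than $2$. The Mellin transform of $W$ decays faster than any power of $|\tau|$.
Mellin inversion gives
\[
\sum_{x\in\PP}C(x)^k\,W\Big(\frac{\epsilon(x)}N\Big)=N^2\,\Pi_k(\log N)+O(N^{2-\beta+\eps})
\qquad(k=0,1,2),
\]
with polynomials $\Pi_k$. Partial summation from Theorem \ref{T3}, \eqref{mom1} and
\eqref{mom2} identifies them. The first is a positive constant. The polynomials
$\Pi_1/\Pi_0$ and $\Pi_2/\Pi_0-(\Pi_1/\Pi_0)^2$ have degree one, with leading
coefficients $\mu$ and $\nu$. As $\eps$ is arbitrary, Theorem \ref{T1}$(iii)$ follows.
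\qed

\subsection{The remaining range}
For the uniform probability on $\PP_N$, Theorem \ref{T1} determines the supremum of the
admissible exponents whenever the supremum of the $\beta$ with $(T_\beta)$ is at most
$1/2$. For lighter tails, and in particular for costs of moderate growth, it places this
supremum in $[1/2,1]$. The upper bound holds because $\E_N[C]$ is constant between
consecutive sizes, while $\mu\log N$ varies there by $\gg1/N$.

Theorem \ref{T1}$(iii)$ suggests that Theorem \ref{T1}$(i)$ holds for all $\beta<1$. We
have not proved this. The proof of Theorem \ref{first} stops at height $\sqrt N$, and it
treats intervals of sizes of length $\sqrt N$ by an upper bound alone.

\end{document}
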